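\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd,natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remk}[thm]{Remark}

\newcommand{\ITT}{\textnormal{\textsf{ITT}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Set}{\mathtt{Set}}
\newcommand{\Ty}{\mathtt{Ty}}
\newcommand{\Tm}{\mathtt{Tm}}
\newcommand{\Pk}{\mathtt{Pk}}
\newcommand{\ok}{\operatorname{ok}}
\newcommand{\abs}{\operatorname{abs}}
\newcommand{\cast}{\operatorname{cast}}
\newcommand{\var}{\mathtt{var}}
\newcommand{\emb}{\mathtt{emb}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\code}[1]{\ulcorner#1\urcorner}
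\newcommand{\pt}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\den}[1]{\llbracket#1\rrbracket}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\title{Strict Models in Intensional Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model of type theory built inside intensional type theory usually satisfies its equations only up to setoid equality. We prove that every such model can be replaced by one with isomorphic setoids of types and terms in which the equations hold by conversion. This covers the substitution laws, the $\beta$- and $\eta$-laws, and the computation rules of inductive families. The construction needs no function extensionality, uniqueness of identity proofs or definitional proof irrelevance. As a corollary, every effectively given extension of Martin-L\"of type theory by axioms, such as univalence, has a translation into plain intensional type theory that preserves and reflects both definitional equality and inhabitation. For function extensionality, uniqueness of identity proofs and quotients, a second construction gives a model in which closed natural numbers also convert to numerals.
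\end{abstract}

\section{Introduction}

This paper shows how to turn the setoid equations of a model of type theory into definitional equations of the type theory that hosts it. Call a model \emph{strict} if all its laws hold by the host's conversion. A strict model is a compositional translation of the object theory into the host, a ``syntactical model'' in the sense of \citet{BPT}. When one works with it, the host's type checker performs the object theory's conversions, so no coercions have to be written.

\citet{Pitts} has shown that setoids in safe Agda model extensional type theory with universes. His model is not strict. He distinguishes his purpose from the older one of \citet{Hofmann} and \citet{Alt99}, who wanted the laws to hold definitionally in order to justify extensionality while keeping decidability and canonicity. That has been hard to achieve in plain intensional type theory. Hofmann's first setoid model lacks genuinely dependent types and his second loses definitional equations. Altenkirch's solution and its descendants \citep{ABKT,ABKSS} add definitionally proof-irrelevant propositions to the host.

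The same difficulty arises for other models. The forcing translation of \citet{JLPST} preserves conversion but restricts dependent elimination, and the repair by \citet{Pedrot} again uses proof-irrelevant propositions. The extension of the Takeuti--Gandy interpretation towards univalence by \citet{BCH} treats a theory with weakened conversion. For the syntax of type theory itself, \citet{KP} make the equations of the substitution calculus definitional. \citet{KKK} obtain all the equations by using the standard model in place of the syntax, but they show that the host cannot then prove the embedding injective.

Our main result, Theorem~\ref{thm:main}, removes the difficulty uniformly: \emph{every setoid model has a strict replacement, constructed in plain intensional type theory}. The object theory may have $\Pi$- and $\Sigma$-types with $\eta$, a hierarchy of universes, inductive families with dependent and large elimination, higher inductive types that compute on points, and arbitrary axioms. Applied to the syntax, the theorem gives a model that is as strict as the standard model and whose types and terms are provably those of the syntax. In particular homotopy type theory has a syntactical model in plain intensional type theory. Any host that proves homotopy type theory consistent proves this model consistent.

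The theorem does not make closed natural numbers convertible to numerals. For function extensionality, uniqueness of identity proofs (UIP) and quotients we obtain that too, by a separate construction (Theorem~\ref{thm:canon}). This achieves Hofmann's aim for those principles, with universes and without extending the host. \citet[section~3]{Pitts} mentions recent work of Pujet on recovering definitional equations in setoid models. I have not seen that work, and it may overlap with Theorem~\ref{thm:canon}.

A term of our strict model has three parts. The first is an ordinary host program. Its types carry maps to and from terms of the given model, as in normalization by evaluation \citep{BS,Coquand}. The third part proves that the program respects equality in the given model. It uses a binary logical relation \citep{BJP} of Kripke type \citep{MM}, with proofs in the call-by-name form of \citet{JLPST}. The second part supplies the relations for variable types. Because it is kept apart from the third, no type depends on a Kripke proof, and so dependent elimination is unrestricted.

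\subsection*{Outline}

Section~\ref{sec:host} fixes the host. Section~\ref{sec:models} defines the two kinds of model and states the main theorem. Sections~\ref{sec:worlds} and~\ref{sec:univ} develop the Kripke semantics and the universes we need. Section~\ref{sec:strict} builds the strict model and derives the translation, and Section~\ref{sec:canon} treats canonicity. The proofs have not been machine-checked.

\section{The Host Theory (\ITT)}
\label{sec:host}

By \ITT{} we mean intensional Martin-L\"of type theory with dependent function and record types satisfying $\eta$, non-cumulative universes $\Set_0:\Set_1:\cdots$, and inductive families with their usual eliminators. Record types include $\Sigma$-types and the unit type $\top$. There are no axioms, quotients, proof-irrelevant propositions or inductive-recursive definitions. A \emph{host} is any extension of \ITT.

\begin{nota}
We write $=$ for conversion in the host and $\equiv$ for its identity type. Statements made inside the host are read as types, so ``there is'' means $\Sigma$. A \emph{setoid} is a type with a type-valued equivalence relation $\sim$. A type is moved to a higher universe by wrapping it in a record with one field. Wrapping and unwrapping are inverse up to conversion, and we omit them.
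\end{nota}

\section{Theories and Their Models}
\label{sec:models}

The \emph{base theory} is that of categories with families \citep{Dybjer} in which each type has a level $l\in\NN$, with the following type formers. There is a type $U_l$ of level $l+1$ whose terms are the types of level $l$. There are $\Pi$- and $\Sigma$-types with $\beta$ and $\eta$, at the maximum of the levels of their constituents. All operations commute with substitution.

We write $\diamond$ for the empty context and $\Gamma.T$ for an extended one, with weakening $\mathsf p$ and last variable $\mathsf q$. We write $(\sigma,t)$ for an extended substitution and $\sigma^+$ for $(\sigma\mathsf p,\mathsf q)$.

\begin{defn}[\textbf{Theories}]
\label{def:theory}
A \emph{theory} $\TT$ extends the base theory by a finite or infinite sequence of declarations of three kinds. The types, telescopes and terms used in a declaration belong to the theory preceding it.
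\begin{enumerate}
\item An \emph{axiom} is a constant of a closed type.
\item A \emph{family} is a constant $K:(p:P)(i:I)\to U_l$ with finitely many constructors
\[
c:(p:P)(a:A)\bigl(r:(b:B)\to K\,p\,j\bigr)\to K\,p\,k .
\]
Here $P,I,A$ are telescopes and $B$ is a type. The levels in $I,A,B$ are at most $l$. The indices $j$ depend on $p,a,b$, and $k$ on $p,a$. One may omit $r$, or just its argument $b$.
\item A \emph{function} on an earlier family $K$ is a constant $E:(p:P)(e:Q)(i:I)(x:K\,p\,i)\to Z$, where $Q$ is a telescope, with an equation for each constructor:
\begin{equation}\label{eq:iota}
E\,p\,e\,k\,(c\,p\,a\,r)=f\bigl(p,e,a,r,\lambda b.\,E\,p\,e\,j\,(r\,b)\bigr).
\end{equation}
Here $f$ is a term of type $Z[k,c\,p\,a\,r]$ in the variables $p,e,a,r$ and $y:(b:B)\to Z[j,r\,b]$.
\end{enumerate}
The \emph{syntax} of $\TT$ is its initial model, presented by the calculus of explicit substitutions.
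\end{defn}

Empty types, sums, natural numbers, identity types and W-types are families. Their eliminators, one for each level, are functions with the motive and methods among $e$. Quotients, pushouts and truncations are obtained by declaring the point constructors as a family, then the path constructors as axioms, then the eliminators, and then any propositional computation rules as axioms. Thus homotopy type theory with non-cumulative universes is a theory in this sense.

\begin{defn}[\textbf{Setoid models}]
A \emph{setoid model} $\C$ of $\TT$ in a host has setoids in $\Set_0$ of contexts, substitutions and terms. Setoid morphisms give their \emph{boundaries}: the domain and codomain of a substitution, and the context, level and type of a term. Each operation and constant of $\TT$ is given by a host function, those of the base theory taking their levels as arguments in $\NN$. An operation also takes proofs that the boundaries of its arguments match up to $\sim$. Its result respects $\sim$ in the arguments and, up to $\sim$, is independent of these proofs. The boundary equations and the laws of $\TT$ hold up to $\sim$.
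\end{defn}

A model presented by displayed setoids, as in \citet{Pitts}, takes this form on passing to total setoids. We reason equationally in $\C$ and leave the matching proofs implicit. If the setoids lie in $\Set_n$ instead, add $n$ to all host levels below.

\begin{defn}[\textbf{Strict models}]
A \emph{strict model} of $\TT$ has host types $\mathtt{Con}_k$, $\mathtt{Sub}(\Delta,\Gamma)$, $\Ty_l(\Gamma)$ and $\Tm(\Gamma,A)$, and a closed host term for each operation and constant. Every law of $\TT$, including $\Ty_l(\Gamma)=\Tm(\Gamma,U_l)$, holds by conversion when its parameters are host variables. As in the standard model, the levels $l$ and the sizes $k$ of contexts are external indices.
\end{defn}

The closed elements of a strict model, modulo conversion, form an ordinary model of $\TT$. So do those of a setoid model, modulo provable $\sim$. Hence the syntax has an interpretation in both.

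\begin{thm}[\textbf{Strictification}]
\label{thm:main}
Let $\C$ be a setoid model of $\TT$ in some host. From $\C$, using only the rules of \ITT, one can construct a strict model $\St$ of $\TT$ and functions $(-)^\circ$ from its contexts, substitutions and terms to those of $\C$, together with proofs of the following.
\begin{enumerate}
\item[\textup{(S1)}] The functions $(-)^\circ$ preserve boundaries, operations and constants up to $\sim$.
\item[\textup{(S2)}] For all $\Gamma$ and $A:\Ty_l(\Gamma)$ in $\St$, and every term $u$ of type $A^\circ$ over $\Gamma^\circ$ in $\C$, there is $t:\Tm(\Gamma,A)$ with $t^\circ\sim u$.
\end{enumerate}
\end{thm}

Taking $A$ to be a universe gives (S2) for types. Declare $t$ and $t'$ equivalent when $t^\circ\sim t'^\circ$. Then the operations of $\St$ respect equivalence, and in every context $(-)^\circ$ is an isomorphism of setoids on types and on terms. The proof occupies the next three sections, in which $\C$ is fixed.

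\section{Worlds}
\label{sec:worlds}

\subsection{Partial terms}

A \emph{world} $w$ is a context $\Gamma_w$ of $\C$ with a finite partial function $\rho_w$ from $\NN$ to terms over $\Gamma_w$. The numbers in the domain of $\rho_w$ are the \emph{names} of $w$. A \emph{map} $\sigma:v\to w$ is a substitution $\Gamma_v\to\Gamma_w$ such that every name $n$ of $w$ is a name of $v$ and $\rho_v(n)\sim\rho_w(n)[\sigma]$. If there is such a map, $v$ is \emph{later} than $w$. Worlds form a type $W:\Set_0$.

Given a type $T$ over $\Gamma_w$ and a name $n$ not in $w$, let $w_n$ be the world with context $\Gamma_w.T$ whose function extends $\rho_w[\mathsf p]$ by $n\mapsto\mathsf q$. Similarly $w_{n,m}$ sends both $n$ and $m$ to $\mathsf q$. There are maps $\mathsf p:w_n\to w$ and $\mathrm{id}:w_{n,m}\to w_n$.

\begin{defn}
A \emph{partial term} $d$ is a $\Set_0$-valued relation $d\Downarrow_w t$, read ``$d$ denotes $t$ at $w$'', between worlds $w$ and terms $t$ over $\Gamma_w$. It comes with proofs that whenever $d\Downarrow_w t$,
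\begin{equation}\label{eq:partial}
d\Downarrow_w t'\text{ iff }t\sim t',
\qquad\text{and}\qquad
d\Downarrow_v t[\sigma]\text{ for all }\sigma:v\to w .
\end{equation}
Partial terms form a type $D:\Set_1$. \emph{Partial substitutions} into a fixed context are defined in the same way.
\end{defn}

The partial term $\var_n$ denotes $\rho_w(n)$ when $n$ is a name of $w$, and nothing otherwise. If $e$ is an expression in the operations of $\C$, then
\[
\pt{\,e\mid d_1\Downarrow t_1,\ \ldots,\ d_n\Downarrow t_n\,}
\]
denotes the value of $e$ at those worlds where the $d_i$ denote terms $t_i$ of the types that $e$ requires. It satisfies \eqref{eq:partial} because the operations respect $\sim$ and substitution.

\subsection{Forcing}

Define
\[
(v\le w)=(u:W)\to\mathtt{Map}(u,v)\to\mathtt{Map}(u,w).
\]
This type is inhabited just when $v$ is later than $w$. Its elements compose as functions, so composition is associative and unital by conversion. A \emph{formula} is a family $P:W\to\Set_n$, for some $n$. Put
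\begin{align*}
\Box P\,w&=(v:W)\to v\le w\to P\,v &
(P\Rightarrow Q)\,w&=\Box P\,w\to Q\,w\\
(P\wedge Q)\,w&=P\,w\times Q\,w &
(\forall x{:}X.\,P\,x)\,w&=(x:X)\to P\,x\,w
\end{align*}
and let $\top$ be the constant formula. We say that $w$ \emph{forces} $P$ if $\Box P\,w$ holds, and write $\models P$ for $(w:W)\to P\,w$.

Forcing obeys the usual Kripke clauses. In particular $w$ forces $P\Rightarrow Q$ iff every later world forcing $P$ forces $Q$. So an ordinary Kripke argument yields a host term of type $\models P$. Where the computational behaviour of a proof matters, we use the following notation instead.

A \emph{proof expression} is a natural deduction term for $\top,\wedge,\Rightarrow,\forall$, built from hypotheses and from constants. The constants are arbitrary host terms $\kappa:{\models}P$. Formulas and constants do not depend on hypotheses.

\begin{lem}[after \citealp{JLPST}]
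\label{lem:cbn}
Proof expressions have an interpretation in the host under which $\beta\eta$-equal expressions are convertible.
\end{lem}
\begin{proof}
Let $e$ prove $P$ from $P_1,\ldots,P_n$. Given $h_i:\Box P_i\,w$ we define $e_w(\vec h):P\,w$. For $f:v\le w$ put $h\cdot f=\lambda u\,g.\,h\,u\,(f\circ g)$, and put $[e]_w(\vec h)=\lambda v\,f.\,e_v(\vec h\cdot f)$. The $i$th hypothesis is interpreted by $h_i\,w\,\mathrm{id}$ and a constant $\kappa$ by $\kappa\,w$. For implication,
\[
(\lambda h.\,e)_w(\vec h)=\lambda h.\,e_w(\vec h,h),
\qquad
(e\,e')_w(\vec h)=e_w(\vec h)\,\bigl([e']_w(\vec h)\bigr).
\]
The rules for $\top,\wedge,\forall$ are interpreted by those of the host.

We have $h\cdot\mathrm{id}=h$ and $(h\cdot f)\cdot g=h\cdot(f\circ g)$. Hence
\[
[h_i]_w(\vec h)=h_i,\qquad
[e]_w(\vec h)\,w\,\mathrm{id}=e_w(\vec h),\qquad
[e]_w(\vec h)\cdot f=[e]_v(\vec h\cdot f).
\]
The last two equations give $(e[e'/h])_w(\vec h)=e_w(\vec h,[e']_w(\vec h))$ by induction on $e$, which is $\beta$ for implication. The first gives its $\eta$-law. The other laws are those of the host.
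\end{proof}

We identify an expression $e$ without hypotheses with the host term $\lambda w.\,e_w$. Using that term as a constant gives the same interpretation as using $e$.

\section{Universes}
\label{sec:univ}

\subsection{Packages}

\begin{defn}
A \emph{package} $A$ of level $l$ consists of
\[
|A|:\Set_{l+1},\quad \code A:D,\quad \dn:|A|\to D,\quad \up:D\to|A|,\quad
V:|A|\to W\to\Set_{l+1},
\]
subject to no laws. Packages form a record type $\Pk_l:\Set_{l+2}$. For $x:|A|$ we write $x\Downarrow_w t$ if $w$ forces $V x$ and $\dn x\Downarrow_w t$. This relation satisfies \eqref{eq:partial}. For elements $x_0,x_1$ of two packages, the formula $x_0\approx x_1$ holds at $w$ if they denote a common term there.

A package is \emph{good} at $w$ if $\code A\Downarrow_w T$ for a type $T$ of level $l$ such that
\begin{enumerate}
\item[(G1)] if $x\Downarrow_w t$, then $t$ has type $T$;
\item[(G2)] if $d\Downarrow_w t$ and $t$ has type $T$, then $\up d\Downarrow_w t$.
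\end{enumerate}
\end{defn}

For $z:D$, let $\mathtt{ne}(z)$ be the package with carrier $D$, code $z$ and identity maps $\dn,\up$, in which $V d$ says that $d$ denotes a term of the type denoted by $z$. It is good wherever $z$ denotes a type of level $l$.

The \emph{universe package} $\U_l:\Pk_{l+1}$ is given by
\[
|\U_l|=\Pk_l,\quad \code{\U_l}=\pt{U_l},\quad \dn A=\code A,\quad
\up z=\mathtt{ne}(z),\quad V A=\text{``$A$ is good''}.
\]
Thus $A\Downarrow_w T$ means that $\code A\Downarrow_w T$ and $A$ is good at all later worlds. The package $\U_l$ satisfies (G1) by definition, and (G2) by the property of $\mathtt{ne}$. So $\U_l\Downarrow_w U_l$ for every $w$.

\begin{defn}
Let $A:\Pk_l$, $B:|A|\to\Pk_{l'}$ and $f:(x:|A|)\to|B\,x|$. Each of the following assertions includes that $\code A\Downarrow_w T$ for a type $T$ and that $u$ is a term over $\Gamma_w.T$.
\begin{itemize}
\item $f$ \emph{tracks} $u$ at $w$ if $x\Downarrow_v t$ implies $f\,x\Downarrow_v u[\sigma,t]$, for all $\sigma:v\to w$, all $x$ and all $t$ of type $T[\sigma]$.
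\item $f$ \emph{reads as} $u$ at $w$ if $\dn(f(\up\var_n))\Downarrow_v u[\sigma,\rho_v(n)]$, for all $\sigma:v\to w$ and all names $n$ of $v$ with $\rho_v(n)$ of type $T[\sigma]$.
\end{itemize}
\end{defn}

Both properties pass along $\sigma:v\to w$, with $u[\sigma^+]$ in place of $u$. The second is a type in $\Set_0$, since it does not quantify over $|A|$. It determines $u$ up to $\sim$, as one sees at the map $\mathsf p:w_n\to w$. So there is a partial term $\abs f$ that denotes $\lambda u$ at $w$ when $f$ reads as $u$ there.

The next lemma says that any host function respecting $\approx$ comes from a term of $\C$.

\begin{lem}
\label{lem:track}
Suppose $A_i\Downarrow_w T$ and $f_i:(x:|A_i|)\to|B_i\,x|$ for $i=0,1$.
\begin{enumerate}
\item If $f_0$ tracks $u$ at $w$, then it reads as $u$, and so $\abs f_0\Downarrow_w\lambda u$.
\item $f_0$ and $f_1$ track a common term at $w$ iff $w$ forces
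$\forall x_0\,x_1.\ x_0\approx x_1\Rightarrow f_0x_0\approx f_1x_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 follows from (G2) applied to $\var_n$. The forward direction of part~2 follows from (G1).

For the converse, write $\up_i,\dn_i$ for the maps of $A_i$. Let $n$ be a name not in $w$. At $w_n$ both elements $\up_i\var_n$ denote $\mathsf q$, so both $f_i(\up_i\var_n)$ denote some common $u_n$. At $w_{n,m}$ we have $\up_0\var_n\approx\up_1\var_m$, so $u_n\sim u_m$. Let $u$ be one of these terms.

Suppose $\sigma:v\to w$ and $x\Downarrow_v t$, where $x:|A_0|$. By (G2), $x\approx\up_1\dn_0x$ at $v$. Hence $f_0x\Downarrow_v e$ for some $e$. Choose $m$ not in $v$, and let $v'$ be $v$ extended by $m\mapsto t$. There are maps
\[
\mathrm{id}:v'\to v\qquad\text{and}\qquad(\sigma,t):v'\to w_m .
\]
So at $v'$ the element $f_0x$ denotes $e$ and $f_1(\up_1\var_m)$ denotes $u[\sigma,t]$. Since $x\approx\up_1\var_m$ at $v'$, we get $e\sim u[\sigma,t]$. Thus $f_0$ tracks $u$. By symmetry so does $f_1$.
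\end{proof}

We now define packages $\Pi AB$ and $\Sigma AB$ for arbitrary $A:\Pk_l$ and $B:|A|\to|\U_{l'}|$. Every bracket in their definitions also has the conditions $\code A\Downarrow T$ and $\abs B\Downarrow\lambda S$, with $S$ of type $U_{l'}$ over $T$. These determine the types $T$ and $S$ at which the operations of $\C$ are used.
\begin{align*}
|\Pi AB|&=(x:|A|)\to|B\,x| & \code{\Pi AB}&=\pt{\Pi TS}\\
\dn f&=\abs f & V f&=\text{``$f$ tracks some term''}\\
\up d&=\lambda x.\,\up\pt{s\,t\mid d\Downarrow s,\ \dn x\Downarrow t}\\[1ex]
|\Sigma AB|&=\textstyle\sum[x\in|A|]\,|B\,x| & \code{\Sigma AB}&=\pt{\Sigma TS}\\
\dn(x,y)&=\pt{(t,u)\mid \dn x\Downarrow t,\ \dn y\Downarrow u} & V(x,y)&=Vx\wedge Vy\\
\up d&=(\up\pt{\pi_1s\mid d\Downarrow s},\ \up\pt{\pi_2s\mid d\Downarrow s})
\end{align*}

\begin{lem}
\label{lem:pisigma}
Suppose $A\Downarrow_w T$ and $B$ tracks $S$ at $w$. Then $\Pi AB\Downarrow_w\Pi TS$ and $\Sigma AB\Downarrow_w\Sigma TS$. Moreover, for terms of the appropriate types,
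\[
f\Downarrow_w\lambda u\ \text{ iff }\ f\text{ tracks }u\text{ at }w,
\qquad
(x,y)\Downarrow_w(t,u)\ \text{ iff }\ x\Downarrow_w t\text{ and }y\Downarrow_w u .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:track}, $\abs B\Downarrow_w\lambda S$, so the codes denote as claimed. The hypotheses pass to later worlds, so it suffices to check goodness at $w$.

If $f$ tracks $u$, then $\dn f$ denotes $\lambda u$. Also $u$ has type $S$, by (G1) for $B(\up\var_n)$ at $w_n$. This gives the first equivalence and (G1) for $\Pi AB$. For (G2), let $d\Downarrow_w s$ with $s$ of type $\Pi TS$. If $\sigma:v\to w$ and $x\Downarrow_v t$, then $B\,x\Downarrow_v S[\sigma,t]$, and (G2) for $B\,x$ gives $(\up d)\,x\Downarrow_v s[\sigma]\,t$. Hence $\up d$ tracks $s[\mathsf p]\,\mathsf q$, and so denotes $s$ by $\eta$ in $\C$.

For $\Sigma AB$, the equivalence and (G1) follow from the definition and the $\beta$-laws in $\C$. If $d\Downarrow_w s$ with $s$ of type $\Sigma TS$, the first component $x$ of $\up d$ denotes $\pi_1s$. So $B\,x$ denotes $S[\mathrm{id},\pi_1s]$, and the second component denotes $\pi_2s$. Hence $\up d$ denotes $s$ by $\eta$.
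\end{proof}

\subsection{Links}

At a function type, $\approx$ is only logically equivalent to the preservation of $\approx$. To make proofs obey $\beta$ and $\eta$ we need a relation for which this holds by conversion. We therefore let types carry their own presentations of $\approx$.

\begin{defn}
A \emph{link} between $A_0,A_1:\Pk_l$ consists of
\begin{gather*}
M:|A_0|\to|A_1|\to\Set_{l+1},\qquad
\star:\forall\{x_0\,x_1\}\to M\,x_0\,x_1,\\
R:\forall\{x_0\,x_1\}\to M\,x_0\,x_1\to W\to\Set_{l+1}.
\end{gather*}
A \emph{linked type} $\bs A$ is a pair of packages with a link. An \emph{element} of it is a triple $\bs x=(x_0,x_1,\xi)$ with $\xi:M\,x_0\,x_1$. We write $\ok\bs x$ for the formula $R\,\xi$. The link is \emph{exact} at the worlds forcing
\begin{equation}\label{eq:exact}
(\forall\bs x.\ \ok\bs x\Rightarrow x_0\approx x_1)\ \wedge\
(\forall x_0\,x_1.\ x_0\approx x_1\Rightarrow\ok(x_0,x_1,\star)).
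\end{equation}
\end{defn}

Any two packages have a \emph{plain} link, in which $M\,x_0\,x_1=\top$ and $R\,\xi=(x_0\approx x_1)$. It is exact everywhere.

The linked universe $\bs U_l$ has $\U_l$ as both of its packages. Its $M\,A_0\,A_1$ is the type of links between $A_0$ and $A_1$, so its elements are the linked types of level $l$. Its $\star$ is the plain link. Its formula $\ok\bs A$ is the conjunction of $A_0\approx A_1$ with \eqref{eq:exact}. Since plain links are exact, so is the link of $\bs U_l$. As $\U_l$ denotes $U_l$, we obtain a term $\kappa_U:{\models}\ok\bs U_l$.

A \emph{linked family} $\bs B$ over $\bs A$ consists of functions $B_i:|A_i|\to\Pk_{l'}$ and, for each $\bs x$, a link between $B_0x_0$ and $B_1x_1$. This gives linked types $\bs B\bs x$. The linked type $\Pi\bs A\bs B$ has packages $\Pi A_iB_i$ and link
\begin{gather*}
M\,f_0\,f_1=(\bs x:\bs A)\to M_{\bs B\bs x}\,(f_0x_0)\,(f_1x_1),\qquad
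\star=\lambda\bs x.\,\star,\\
\ok\bs f=\forall\bs x.\ \ok\bs x\Rightarrow\ok(\bs f\bs x),
\end{gather*}
where $(f_0,f_1,\varphi)\,\bs x=(f_0x_0,f_1x_1,\varphi\,\bs x)$. The linked type $\Sigma\bs A\bs B$ has packages $\Sigma A_iB_i$ and link
\begin{gather*}
M\,(x_0,y_0)\,(x_1,y_1)=\textstyle\sum[\xi\in M_{\bs A}\,x_0\,x_1]\,M_{\bs B(x_0,x_1,\xi)}\,y_0\,y_1,\\
\star=(\star,\star),\qquad \ok(\bs x,\bs y)=\ok\bs x\wedge\ok\bs y .
\end{gather*}

\begin{lem}
\label{lem:link}
There is a term, depending on $\bs A$ and $\bs B$,
\[
\kappa_\Pi:{\models}\ \ok\bs A\Rightarrow
(\forall\bs x.\ \ok\bs x\Rightarrow\ok(\bs B\bs x))\Rightarrow\ok(\Pi\bs A\bs B),
\]
and a corresponding term $\kappa_\Sigma$.
\end{lem}
\begin{proof}
Work at and after a world forcing both hypotheses. Whenever $x_0\approx x_1$, the element $\bs x=(x_0,x_1,\star)$ is ok, so $B_0x_0\approx B_1x_1$. By Lemma~\ref{lem:track} the $B_i$ track a common type. By Lemma~\ref{lem:pisigma} the two $\Pi$-packages denote the same type, as do the two $\Sigma$-packages. The same lemmas show that $f_0\approx f_1$ iff these functions send $\approx$-related arguments to $\approx$-related values at all later worlds, and that $\approx$ on pairs is componentwise.

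If $\bs f$ is ok and $x_0\approx x_1$, then $\bs f(x_0,x_1,\star)$ is ok, so $f_0x_0\approx f_1x_1$. Hence $f_0\approx f_1$. Conversely, let $f_0\approx f_1$ and let $\bs x$ be ok. Then $x_0\approx x_1$, so $f_0x_0\approx f_1x_1$, and $(f_0x_0,f_1x_1,\star)$ is ok by exactness of $\bs B\bs x$. This proves \eqref{eq:exact} for $\Pi$. For $\Sigma$, each half of \eqref{eq:exact} follows from the same half for $\bs A$ and then for $\bs B\bs x$.
\end{proof}

\section{The Strict Model}
\label{sec:strict}

\subsection{Contexts and terms}

\begin{defn}
A \emph{context} $\Gamma$ of $\St$, of size $k$, has a type $|\Gamma|:\Set_{k+1}$ and a context $\Gamma^\circ$ of $\C$. For each $\gamma:|\Gamma|$ it has a partial substitution $\dn\gamma$ into $\Gamma^\circ$ and a formula $V\gamma$. It also has a link $(M,\star,R)$ from $|\Gamma|$ to itself. The relations $\Downarrow$ and $\approx$ are defined as for packages. Finally it has proofs of two properties:
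\begin{enumerate}
\item The link is exact at every world.
\item For every $n$ there is a \emph{generic pair} $(g,\gamma)$: a world $g$ with context $\Gamma^\circ$ and all names at least $n$, and an element with $\gamma\Downarrow_g\mathrm{id}$.
\end{enumerate}
\end{defn}

Suppose given $A:|\Gamma|\to\Pk_l$ and, for each linked element $\bs\gamma$, a link between $A\gamma_0$ and $A\gamma_1$. Write $A\bs\gamma$ for the resulting linked type. A \emph{section} $t$ is a record with three fields:
\begin{itemize}
\item a \emph{raw part} $t:(\gamma:|\Gamma|)\to|A\gamma|$;
\item a \emph{link part} $t^M:(\bs\gamma)\to M_{A\bs\gamma}\,(t\gamma_0)\,(t\gamma_1)$, giving elements $t\bs\gamma$ of $A\bs\gamma$;
\item a \emph{proof part} $t^R:\{\bs\gamma\}\to{\models}\,(\ok\bs\gamma\Rightarrow\ok(t\bs\gamma))$.
\end{itemize}
Let $\Ty_l(\Gamma)$ be the type of sections of the constant family $\bs U_l$. For $A:\Ty_l(\Gamma)$, let $\Tm(\Gamma,A)$ be the type of sections of the family given by the raw and link parts of $A$. The type $U_l$ is constantly $\bs U_l$, with proof part $\lambda h.\,\kappa_U$. Hence $\Ty_l(\Gamma)=\Tm(\Gamma,U_l)$. A substitution $s:\mathtt{Sub}(\Delta,\Gamma)$ is a function $|\Delta|\to|\Gamma|$ with link and proof parts of the same form.

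\begin{lem}
\label{lem:read}
For each $t:\Tm(\Gamma,A)$ there is a term $t^\circ$ over $\Gamma^\circ$, unique up to $\sim$, such that
\begin{equation}\label{eq:read}
\gamma\Downarrow_w\sigma\quad\text{implies}\quad t\gamma\Downarrow_w t^\circ[\sigma].
\end{equation}
It has type $A^\circ$. The corresponding statement holds for substitutions.
\end{lem}
\begin{proof}
If $\gamma_0\approx\gamma_1$, then $\bs\gamma=(\gamma_0,\gamma_1,\star)$ is ok. So $A\bs\gamma$ and $t\bs\gamma$ are ok, and exactness gives $t\gamma_0\approx t\gamma_1$. In particular $t\gamma$ denotes wherever $\gamma$ does.

Take a generic pair $(g,\delta)$ and let $t^\circ$ be the term denoted by $t\delta$ at $g$. This choice is forced by \eqref{eq:read}. Now suppose $\gamma\Downarrow_w\sigma$ and $t\gamma\Downarrow_w e$. Take a generic pair $(g',\delta')$ whose names avoid those of $g$ and $w$. At the union of $g$ and $g'$ we have $\delta\approx\delta'$, so the term that $t\delta'$ denotes at $g'$ is also $t^\circ$. Let $w'$ extend $w$ by $\rho_{g'}[\sigma]$. There are maps $\mathrm{id}:w'\to w$ and $\sigma:w'\to g'$. So $\gamma\approx\delta'$ at $w'$, and therefore $e\sim t^\circ[\sigma]$.

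Applied to $A$, this gives $A\delta\Downarrow_g A^\circ$, so $t^\circ$ has type $A^\circ$ by (G1). For a substitution, use exactness of its codomain in place of that of $A\bs\gamma$.
\end{proof}

The empty context has $|\diamond|=\top$, with $V$, $M$ and $R$ trivial. Its element denotes the unique substitution into $\diamond^\circ=\diamond$. The world $\diamond$ with no names gives its generic pairs. The extension $\Gamma.A$ has
\begin{gather*}
|\Gamma.A|=\textstyle\sum[\gamma\in|\Gamma|]\,|A\gamma|,\qquad
(\Gamma.A)^\circ=\Gamma^\circ.A^\circ,\qquad V(\gamma,x)=V\gamma\wedge Vx,\\
\dn(\gamma,x)=\pt{(\sigma,t)\mid\dn\gamma\Downarrow\sigma,\ \dn x\Downarrow t},
\end{gather*}
and its link is defined as for $\Sigma$-types. Exactness follows from that of $\Gamma$ and from $A^R$, as in Lemma~\ref{lem:link}. Given a generic pair $(g,\gamma)$ for $\Gamma$, choose a large enough name $m$ not in $g$, and form $g_m$ using the type $A^\circ$. By \eqref{eq:read} and (G2), $(g_m,(\gamma,\up\var_m))$ is a generic pair for $\Gamma.A$.

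\subsection{The base theory}

Identity substitutions, substitutions into $\diamond$, the operations $\mathsf p$, $\mathsf q$ and $(s,t)$, and the pairs and projections of $\Sigma$-types are given in all three parts by identities, units, projections and pairs. The other operations are as follows, with proof parts written as proof expressions.
\[
\begin{array}{l|l|l|l}
&\text{raw part at }\gamma&\text{link part at }\bs\gamma&\text{proof part}\\\hline
t[s]&t(s\gamma)&t^M(s\bs\gamma)&\lambda h.\,t^R(s^Rh)\\
\lambda t&\lambda x.\,t(\gamma,x)&\lambda\bs x.\,t^M(\bs\gamma,\bs x)&\lambda h\,\bs x\,h'.\,t^R\langle h,h'\rangle\\
t\,u&t\gamma\,(u\gamma)&t^M\bs\gamma\,(u\bs\gamma)&\lambda h.\,t^Rh\,(u\bs\gamma)\,(u^Rh)
\end{array}
\]
Composition is like $t[s]$. The type $\Pi AB$ has raw part $\Pi(A\gamma)(\lambda x.\,B(\gamma,x))$. Its link part is the link of $\Pi(A\bs\gamma)(B(\bs\gamma,-))$, and its proof part is
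\[
\lambda h.\ \kappa_\Pi\,(A^Rh)\,(\lambda\bs x\,h'.\,B^R\langle h,h'\rangle).
\]
The type $\Sigma AB$ is defined in the same way.

\begin{lem}
\label{lem:base}
Theorem~\ref{thm:main} holds for the base theory.
\end{lem}
\begin{proof}
By $\eta$ for records, each law can be checked on the three parts separately. On raw and link parts its two sides are $\beta\eta$-equal host terms. On proof parts they are $\beta\eta$-equal proof expressions, and Lemma~\ref{lem:cbn} applies. The terms $\kappa_U,\kappa_\Pi,\kappa_\Sigma$ need never be unfolded, since they do not depend on the context. For example, both $(\Pi AB)[s]$ and $\Pi(A[s])(B[s^+])$ have proof part
\[
\lambda h.\ \kappa_\Pi\,(A^R(s^Rh))\,(\lambda\bs x\,h'.\,B^R\langle s^Rh,h'\rangle),
\]
with $\kappa_\Pi$ taken at $A(s\bs\gamma)$ and $B(s\bs\gamma,-)$. Likewise the proof part of $\lambda(t[\mathsf p]\,\mathsf q)$ reduces to $\lambda h\,\bs x\,h'.\,t^Rh\,\bs x\,h'$, which is $t^R$.

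For (S1), by uniqueness in Lemma~\ref{lem:read} it suffices to verify \eqref{eq:read} with the expected value. For the structural operations and $U_l$ this is immediate from the definitions. If $\gamma\Downarrow_w\sigma$ and $t$ is a term or type over $\Gamma.A$, then \eqref{eq:read} says that $\lambda x.\,t(\gamma,x)$ tracks $t^\circ[\sigma^+]$. Lemma~\ref{lem:pisigma} now gives the cases of $\Pi$, $\Sigma$, abstraction, application, pairing and projection.

For (S2), given $u$, put
\[
t\gamma=\up\pt{u[\sigma]\mid\dn\gamma\Downarrow\sigma},\qquad t^M\bs\gamma=\star .
\]
If $\gamma\Downarrow_w\sigma$, then $A\gamma\Downarrow_w A^\circ[\sigma]$, so $t\gamma\Downarrow_w u[\sigma]$ by (G2). If $\bs\gamma$ is ok, then $\gamma_0\approx\gamma_1$, so $t\gamma_0\approx t\gamma_1$, and $t\bs\gamma$ is ok by exactness of $A\bs\gamma$. This supplies $t^R$. Finally $t^\circ\sim u$ by uniqueness.
\end{proof}

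\subsection{Declarations}

We complete the proof of Theorem~\ref{thm:main} by induction along the declarations of $\TT$. Property (S2) is unaffected by them.

Assume that $\St$ is a strict model of the earlier declarations and satisfies (S1) for them. By initiality, $(-)^\circ$ sends the interpretation in $\St$ of an earlier term $u$ to its interpretation in $\C$. We write $u(\theta)$, $u(\bs\theta)$ and $u(\hat\theta)$ for its values at raw arguments, linked arguments and terms of $\C$. By \eqref{eq:read}, (G1) and induction on the telescope of $u$, we have:
\begin{equation}\label{eq:sound}
\text{if }\theta\Downarrow_w\hat\theta\text{ componentwise, then $\hat\theta$ is well typed and }u(\theta)\Downarrow_w u(\hat\theta).
\end{equation}
We define each new constant as a term over the telescope of its arguments, and then abstract. To prove (S1) for it, it suffices to prove \eqref{eq:sound} for it. We use the notation of Definition~\ref{def:theory} and treat a constructor with all its arguments. For the shorter forms, delete the absent arguments. If only $b$ is absent, read $\dn r$ for $\abs r$ and ``denotes'' for ``tracks''.

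\paragraph*{Axioms}
Apply (S2) to the interpretation of the axiom in $\C$.

\paragraph*{Families: raw parts}
For raw $p$, let $X(i):\Set_{l+1}$ be the host inductive family with constructors
\begin{align*}
&c^*(a,r):X(k(p,a))&&\text{for raw $a$ and }r:(b:|B(p,a)|)\to X(j(p,a,b)),\\
&\emb(d):X(i)&&\text{for }d:D.
\end{align*}
The raw part of $c$ is $c^*$. The package $K(p,i)$ has carrier $X(i)$, code $\pt{K\hat p\,\hat\imath\mid\dn p\Downarrow\hat p,\ \dn i\Downarrow\hat\imath}$, and $\up=\emb$. Its $\dn$ and $V$ are defined by recursion. On $\emb(d)$ they are those of $d$ in $\mathtt{ne}(\code{K(p,i)})$. On the other constructors,
\begin{align*}
\dn c^*(a,r)&=\pt{c\,\hat p\,\hat a\,\hat r\mid\dn p\Downarrow\hat p,\ \dn a\Downarrow\hat a,\ \abs r\Downarrow\hat r},\\
V(c^*(a,r))&=Va\wedge\text{``$r$ tracks some term''}.
\end{align*}
These recursions are structural, because $\abs r$ and tracking use $\dn$ and $V$ of the new family only at the values $r\,b$. The level conditions in Definition~\ref{def:theory} put $V$ in $\Set_{l+1}$.

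Suppose $p,i$ denote $\hat p,\hat\imath$. Then (G2) holds by definition, as does (G1) for $\emb(d)$. If $c^*(a,r):X(i)$ denotes a term, then $a$ denotes some $\hat a$ and that term has type $K\hat p\,k(\hat p,\hat a)$. Here $i$ is $k(p,a)$, so $\hat\imath\sim k(\hat p,\hat a)$ by \eqref{eq:sound}. This proves (G1). Hence $K(p,i)$ denotes $K\hat p\,\hat\imath$.

It follows that Lemma~\ref{lem:pisigma} applies to the package of $r$ whenever $p$ and $a$ denote. So when $p\Downarrow_w\hat p$, the definitions give
\begin{equation}\label{eq:con}
c^*(a,r)\Downarrow_w t\quad\text{iff}\quad
a\Downarrow_w\hat a,\ \ r\Downarrow_w\hat r\ \text{ and }\ t\sim c\,\hat p\,\hat a\,\hat r
\ \text{ for some }\hat a,\hat r.
\end{equation}
This proves \eqref{eq:sound} for $K$ and its constructors.

\paragraph*{Families: link and proof parts}
For linked $\bs p$, let $M(\bs i,x_0,x_1)$ be the inductive family with a constructor $\star$ at all indices, and constructors
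\[
c^M(\bs a,r_0,r_1,\varphi):M\bigl(k(\bs p,\bs a),c^*(a_0,r_0),c^*(a_1,r_1)\bigr)
\]
for $\varphi:(\bs b)\to M(j(\bs p,\bs a,\bs b),r_0b_0,r_1b_1)$. Define by recursion
\[
R\,\star=(x_0\approx x_1),\qquad
R\,(c^M(\bs a,r_0,r_1,\varphi))=\ok\bs a\wedge\forall\bs b.\ \ok\bs b\Rightarrow R(\varphi\,\bs b).
\]
This is the link part of $K$. Writing $\bs r=(r_0,r_1,\varphi)$, the last formula is $\ok\bs a\wedge\ok\bs r$. So $c$ has link part $c^M$, and its proof part pairs the hypotheses for $\bs a$ and $\bs r$.

For the proof part of $K$, suppose $\bs p$ and $\bs i$ are ok. Then $p_0\approx p_1$ and $i_0\approx i_1$, so the two packages denote the same type. The second half of \eqref{eq:exact} holds by the definition of $R\,\star$.

For the first half we show, by induction on $\xi$, that any world forcing $\ok\bs p$ and $R\,\xi$ forces $x_0\approx x_1$. The case $\star$ is trivial. In the case $c^M$, exactness for the earlier types gives $a_0\approx a_1$. If $b_0\approx b_1$ at a later world, then $(b_0,b_1,\star)$ is ok, so $r_0b_0\approx r_1b_1$ by induction. Lemmas~\ref{lem:track} and~\ref{lem:pisigma} give $r_0\approx r_1$, and \eqref{eq:con} gives the conclusion.

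\paragraph*{Functions}
By (S2) there is a term $E'$ of type $Z$ over $(p,e,i,x)$ whose image in $\C$ is $E$ applied to these variables. Define the raw part of $E$ by recursion on $x$:
\begin{align*}
E(p,e,i,\emb(d))&=E'(p,e,i,\emb(d)),\\
E(p,e,k(p,a),c^*(a,r))&=f\bigl(p,e,a,r,\lambda b.\,E(p,e,j(p,a,b),r\,b)\bigr).
\end{align*}
We prove \eqref{eq:sound} for $E$, at all worlds, by induction on $x$. For $\emb(d)$ it holds by the choice of $E'$. For $c^*(a,r)$, both $a$ and $r$ denote, by \eqref{eq:con}. If $b$ denotes at a later world, so do $j(p,a,b)$ and $r\,b$. By induction and Lemma~\ref{lem:pisigma}, the last argument of $f$ therefore denotes $\lambda b.\,E\,\hat p\,\hat e\,j\,(\hat r\,b)$. Now apply \eqref{eq:sound} for $f$, and then \eqref{eq:iota} in $\C$.

Define the link and proof parts by recursion on the component $\xi$ of $\bs x$. If $\xi$ is $\star$, the link part is the $\star$ of $Z(\bs p,\bs e,\bs i,\bs x)$. For the proof part, suppose the arguments are ok. Their two raw halves then denote the same terms, so the two raw values of $E$ are $\approx$-related by what we just proved. Exactness of $Z(\bs p,\bs e,\bs i,\bs x)$ finishes this case.

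If $\xi$ is $c^M(\bs a,\bs r)$, the link part is given by the second raw equation, read with linked arguments. The proof part is
\begin{multline*}
\lambda\langle h_p,h_e,h_i,\langle h_a,h_r\rangle\rangle.\\
f^R\bigl\langle h_p,h_e,h_a,h_r,\
\lambda\bs b\,h_b.\,E^R\langle h_p,h_e,j^R\langle h_p,h_a,h_b\rangle,h_r\,\bs b\,h_b\rangle\bigr\rangle .
\end{multline*}
Tuple patterns abbreviate projections. The inner $E^R$ is the recursive call at $\varphi\,\bs b$. It has a type of the form $\models P$, so it is a legitimate constant.

On the left of \eqref{eq:iota}, the recursions are applied to $c^*$ and $c^M$. The host's computation rules unfold them to the clauses just given. These are the three parts of the right-hand side, up to $\beta\eta$ and Lemma~\ref{lem:cbn}. So \eqref{eq:iota} holds by conversion, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Translation and consistency}

Call $\TT$ \emph{effectively given} if its declarations are listed by a primitive recursive function. Its judgements can then be defined in \ITT{} as inductive families over raw expressions.

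\begin{cor}
\label{cor:syntax}
Every effectively given theory $\TT$ has a strict model in \ITT{} whose setoids of types and terms are provably isomorphic to those of its syntax. The resulting translation $\den-$ has these properties:
\begin{enumerate}
\item Terms $t,t'$ of the same type are definitionally equal in $\TT$ iff $\den t$ and $\den{t'}$ are convertible in \ITT.
\item A type $A$ over $\Gamma$ is inhabited in $\TT$ iff $\Tm(\den\Gamma,\den A)$ has a closed element in \ITT.
\item If $\TT$ has an empty type $\mathbf{Emp}$, then \ITT{} proves that $\Tm(\diamond,\mathbf{Emp})$ is empty iff $\TT$ is consistent.
\end{enumerate}
\end{cor}
\begin{proof}
Expressions paired with derivations of their well-formedness form a setoid model under derivable equality, since each operation, congruence and law is a rule of the calculus. Apply Theorem~\ref{thm:main}. By (S1), \ITT{} proves $\den t^\circ\sim t$ for each term $t$.

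The forward directions of 1 and 2 hold in any strict model. For the converses, applying $(-)^\circ$ gives closed proofs in \ITT{} that the relevant judgements are derivable. By soundness of \ITT{} in its set-theoretic model, they are derivable. Part 3 follows from (S1) and (S2).
\end{proof}

The corollary applies to type theory with univalence and the higher inductive types of Section~\ref{sec:models}. To obtain a provably consistent syntactical model of that theory, a host needs only enough proof-theoretic strength; see \citet{Rathjen} for the strength of univalence. The corollary applies equally to excluded middle. So the existence of a syntactical model does not by itself give an axiom computational meaning.

\begin{remk}[\textbf{Further equations}]
Theorem~\ref{thm:main} cannot allow arbitrary equations. Suppose a strict model in \ITT{} made any two terms of an identity type convertible, and put $X=\Tm(\diamond,\mathbf{Id}\,\mathbf{Nat}\,0\,1)$. Then two variables $x,y:X$ would be convertible. By normalization for \ITT, the $\eta$-long normal form of $x$ would not mention $x$. It would be a closed element of $X$, and the model would be inconsistent. In particular the extensional type theory of \citet{Pitts} has no consistent strict model in \ITT.
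\end{remk}

\section{Extensionality with Canonicity}
\label{sec:canon}

The constructor $\emb$ prevents closed natural numbers of $\St$ from always being numerals. For the principles that setoids are meant to justify, it can be avoided.

Let $\TT_{\mathrm{ext}}$ extend the base theory by the empty type, natural numbers, identity types, the axioms of function extensionality and UIP, and quotients. The quotient of $A:U_l$ by $R:A\to A\to U_l$ has a constructor $\mathbf{in}$ and an axiom $\mathbf{sound}:R\,x\,y\to\mathbf{Id}\,(\mathbf{in}\,x)\,(\mathbf{in}\,y)$. Its dependent eliminator takes $f:(x:A)\to P(\mathbf{in}\,x)$ and a proof that transporting $f\,x$ along $\mathbf{sound}\,r$ always gives $f\,y$. It sends $\mathbf{in}\,x$ to $f\,x$ definitionally.

\begin{thm}
\label{thm:canon}
The theory $\TT_{\mathrm{ext}}$ has a strict model in \ITT{} in which $\Tm(\diamond,\mathbf{Emp})$ is provably empty and every closed element of $\Tm(\diamond,\mathbf{Nat})$ is convertible to a numeral.
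\end{thm}

As in Hofmann's first model, programs will not depend on proofs. To combine this with universes we give all types default elements \citep{PT} and total casts \citep{LMTT}. Proofs of identity record whether they are known to be reflexivity, an idea of \citet{Swan}.

\subsection{Codes and casts}

For each level $l$ in turn we define a type $\mathcal V_l$ of codes, with carriers $|A|:\Set_l$:
\begin{gather*}
|\mathtt{emp}|=\top,\qquad|\mathtt{nat}|=\NN,\qquad|\mathtt u_l|=\mathcal V_l,\\
|\mathtt{pi}\,A\,B|=(x:|A|)\to|B\,x|,\qquad|\mathtt{sg}\,A\,B|=\textstyle\sum[x\in|A|]\,|B\,x|,\\
|\mathtt{id}\,A\,a\,b|=(a\equiv b)+\top,\qquad|\mathtt{quo}\,A\,R|=|A|.
\end{gather*}
Here $B$ and $R$ are arbitrary host families of codes. Levels are as in the object theory, with separate constructors $\mathtt{pi}$ and $\mathtt{sg}$ for each pair of levels. Induction-recursion is not needed: $\mathcal V_l$ is the total type of an inductive family $\Set_l\to\Set_{l+1}$ indexed by the carrier \citep[cf.][]{ABKSS,Pujet}. By recursion on codes, every carrier has a default element.

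For codes $A,A'$ of the same level we define a type $A\simeq A'$, a relation $\approx$ between their carriers, and casts in both directions. The definition is by recursion on $A$ and cases on $A'$. If the head constructors differ, the relations are empty and the casts return defaults. Otherwise the relations are as follows, with primes marking the constituents of the second code.
\[
\begin{array}{l|l|l}
&\text{codes related by }\simeq&\text{elements related by }\approx\\\hline
\mathtt{emp}&\top&\emptyset\\
\mathtt{nat}&\top&\mathtt{eq}(x,x')\\
\mathtt u_l&\top&x\simeq x'\\
\mathtt{pi}&A\simeq A',\ \ \forall x\approx x'.\ Bx\simeq B'x'&\forall x\approx x'.\ fx\approx f'x'\\
\mathtt{sg}&\text{as for }\mathtt{pi}&(x\approx x')\times(y\approx y')\\
\mathtt{id}&A\simeq A',\ \ a\approx a',\ \ b\approx b'&a\approx b\\
\mathtt{quo}&A\simeq A',\ \ \forall x\approx x',y\approx y'.\ Rxy\simeq R'x'y'&x\approx_{\mathtt q}x'
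\end{array}
\]
Here $\mathtt{eq}(0,0)=\top$ and $\mathtt{eq}(1{+}m,1{+}n)=\mathtt{eq}(m,n)$, and the other values are $\emptyset$. Call $x:|A|$ \emph{valid} if $x\approx x$, with both sides at $A$. In the last row,
\[
(x\approx_{\mathtt q}x')=(x\approx x')+\textstyle\sum[y\in|A|]\,(x\leadsto y)\times(y\approx x').
\]
The relation $\leadsto$ on $|A|$ is the symmetric transitive closure of two kinds of step: $x\approx y$; or $x,y$ are valid and $R\,x\,y$ has a valid element.

Casts are identities for $\mathtt{emp}$, $\mathtt{nat}$ and $\mathtt u_l$. They are componentwise for $\mathtt{sg}$, constantly $\mathtt{inr}\,\mathtt{tt}$ for $\mathtt{id}$, and those of the underlying codes for $\mathtt{quo}$. For $\mathtt{pi}$ we put $\cast f=\lambda x'.\,\cast(f(\cast x'))$.

Let $[A]$ consist of the codes joined to $A$ by a nonempty zigzag of $\simeq$. If it has any member, it contains $A$.

\begin{lem}
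\label{lem:per}
Any two members of $[A]$ are related by $\simeq$. Among their elements $\approx$ is symmetric and transitive. If $x$ is a valid element of one member, then $x\approx\cast x$ for the cast to any other.
\end{lem}
\begin{proof}
Use induction on the level and then on $A$. The cases $\mathtt{emp}$ and $\mathtt{nat}$ are immediate. The case $\mathtt u_l$ follows from the first assertion at level $l$.

Members of $[\mathtt{pi}\,A\,B]$ have the form $\mathtt{pi}\,A_iB_i$ with $A_i\in[A]$. By induction, the valid elements of the $A_i$ fall into $\approx$-classes, and casting finds an element of each class in every $|A_i|$. If $x_i:|A_i|$ and $x:|A|$ lie in one class, then $B_ix_i\in[Bx]$: follow the zigzag, choosing elements of that class along the way. So the induction hypothesis for $Bx$ covers all the $B_ix_i$ over one class. This gives the first assertion and symmetry.

For transitivity, suppose $f_1\approx f_2\approx f_3$ and $x_1\approx x_3$. Then $f_1x_1\approx f_2(\cast x_1)\approx f_3x_3$. For casts, suppose $f$ is valid and $x_1\approx x_2$. Then $fx_1\approx f(\cast x_2)\approx\cast(f(\cast x_2))$.

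The same description of the $B_ix_i$ proves the case $\mathtt{sg}$ componentwise. In $[\mathtt{id}\,A\,a\,b]$ all left endpoints lie in one class and all right endpoints in one class. Any two elements are related just when these classes coincide, which gives the claims.

For $\mathtt{quo}$, the argument used for $B$ shows that the codes $R_ix_iy_i$ over two fixed classes lie in one $[Rxy]$. Hence they are related by $\simeq$, and by casting, if one has a valid element then all do. So all members induce the same equivalence relation $\leadsto$ on classes. The relation $x\approx_{\mathtt q}x'$ says that the classes of $x$ and $x'$ are so related, and the claims follow.
\end{proof}

\subsection{The model}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
A context is a type with an arbitrary binary relation $\approx$. A substitution is a function with a proof that it preserves $\approx$. A type is a function $A:|\Gamma|\to\mathcal V_l$ with a proof that $\gamma\approx\gamma'$ implies $A\gamma\simeq A\gamma'$. A term is a function $t:(\gamma:|\Gamma|)\to|A\gamma|$ with a proof that $\gamma\approx\gamma'$ implies $t\gamma\approx t\gamma'$. The empty context is $\top$ with relation $\top$. Extension is by $\Sigma$, with the componentwise relation.

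The base operations have the raw and proof parts of Section~\ref{sec:strict}, with codes for packages and with proof expressions read as ordinary host terms. The proof part of a type former just tuples the proofs for its constituents. The base laws hold by $\beta\eta$.

The proof part of each remaining constant receives two $\approx$-related lists of arguments. Their codes are related by $\simeq$, by the proof parts of the argument types. By Lemma~\ref{lem:per} all the arguments are therefore valid.

\emph{Empty type and natural numbers.} The eliminator of $\mathtt{emp}$ returns a default, and its proof part eliminates $\emptyset$. Zero, successor and recursion are those of the host. The proof parts of zero and successor are $\mathtt{tt}$ and the identity. That of recursion is defined by recursion on the two numbers. For two zeros it returns the hypothesis for the base case. For two successors it applies the hypothesis for the step to the given proof of $\mathtt{eq}$ and the recursive call. Otherwise it eliminates $\emptyset$. Both computation rules hold in both parts.

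\emph{Identity types.} Reflexivity is $\mathtt{inl}\,\mathtt{refl}$, and its proof part is the validity of the endpoint. Consider the eliminator at a motive $P$, a method $z:|P\,a\,(\mathtt{inl}\,\mathtt{refl})|$ and $p:|\mathtt{id}\,A\,a\,b|$. If $p$ is $\mathtt{inl}\,e$, it uses the host's eliminator on $e$. Otherwise it casts $z$ to $P\,b\,p$.

Its proof part is by cases on $p$ and $p'$. If both are left injections, it eliminates the two host identities and returns the hypothesis $z\approx z'$. This gives the computation rule. In the other cases we have $a\approx b$, so all the instances of $P$ and $P'$ involved are related by $\simeq$. Each of the two results is related to its method, by host elimination or by Lemma~\ref{lem:per}. Transitivity concludes.

\emph{Axioms.} All three return $\mathtt{inr}\,\mathtt{tt}$. For UIP the obligation is $a\approx b$, which is a hypothesis. For function extensionality the hypothesis gives $fx\approx gx$ for valid $x$. So $x\approx y$ implies $fx\approx gx\approx gy$, which is the obligation $f\approx g$. For $\mathbf{sound}$ it is one step of $\leadsto$.

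\emph{Quotients.} The constructor $\mathbf{in}$ is the identity, with proof part $\mathtt{inl}$. The eliminator sends $x$ to $fx$. On a left injection, its proof part applies the hypothesis $f\approx f'$. This gives the computation rule. On a right injection it suffices, by transitivity, to show $Px\simeq Py$ and $fx\approx fy$ for a single step from $x$ to $y$. The former holds because $P$ is valid. For a step of the first kind, the latter holds because $f$ is valid. For a step of the second kind, transport along $\mathbf{sound}\,r$ is a cast. So validity of the eliminator's coherence argument gives $\cast(fx)\approx fy$, and $fx\approx\cast(fx)$ by Lemma~\ref{lem:per}.

Finally, the proof part of an element of $\Tm(\diamond,\mathbf{Emp})$ yields an element of $\emptyset$. Let $t:\Tm(\diamond,\mathbf{Nat})$ be closed. By canonicity of \ITT, the closed natural number $t\,\mathtt{tt}$ converts to a numeral $n$. By $\eta$, the raw part of $t$ is constantly $n$. Since $\mathtt{eq}(n,n)=\top$, its proof part is unique up to conversion, again by $\eta$. So $t$ converts to the numeral $n$ of the model.
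\end{proof}

\section{Conclusion}

For the theories of Definition~\ref{def:theory}, requiring a model in intensional type theory to satisfy its equations by conversion imposes no restriction on its types and terms. One can build a model with setoids, as \citet{Pitts} does, and make it strict afterwards. Definitional proof irrelevance is not needed for this. Nor is it needed to combine function extensionality, UIP and quotients with canonicity.

The strict model lives in higher host universes than the setoid model it replaces, and we have not treated cumulative universes. We also leave open whether univalence has a strict model in \ITT{} with the canonicity property of Theorem~\ref{thm:canon}.

\end{document}
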